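# A BOUND ON THE GRAVITATIONAL ABSORPTION OF ULTRA HIGH ENERGY NEUTRINOS IN EXTRA DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

If gravity becomes strong near the TeV scale, it may absorb ultra high energy neutrinos on the cosmic neutrino backgrounds. Existing estimates use tree-level cross-sections in a chosen geometry. Assuming unitarity and a twice-subtracted dispersion relation, we bound the optical depth for any compactification and to all orders in the gravitational coupling, black hole production included. The theory enters through one low energy parameter, the graviton exchange scale $\Lambda_T$. For annihilation through Kaluza-Klein gravitons the bound is independent of the neutrino energy and mass: $\tau\le 8.8\times10^{-4}(1+z)^{3/2}(10\ {\rm TeV}/\Lambda_T)^2$ for a source at redshift $z$. For $\Lambda_T\ge10$ TeV and $z\ge1$, gravity absorbs less than the weak interaction up to $\sqrt s=4.9$ TeV. The proposed cut off of the cosmogenic flux by supernova relic neutrinos is excluded.

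---

Protons above the Greisen-Zatsepin-Kuzmin energy cannot reach us from cosmological distances [1], which leaves neutrinos as the natural messengers of distant sources at the highest energies. They too meet a background on the way. Weiler showed that annihilation on relic neutrinos produces an absorption line at the Z resonance [2]. In theories with large or warped extra dimensions [3], the Kaluza-Klein (KK) excitations of the graviton open further channels, with cross-sections that grow rapidly with energy.

Goyal, Gupta and Mahajan [4] computed $\nu\bar\nu\to G_{KK}$, $f\bar f$ and $\gamma\gamma$ at tree level for $n$ flat extra dimensions. With the parameters then allowed, they found that gravitons overtake Z exchange near $\sqrt s=300$ GeV. Davoudiasl, Hewett and Rizzo [5] treated the resonances of the Randall-Sundrum model. Lykken, Mena and Razzaque [6] extrapolated the cross-sections of [4] beyond the string scale $M_s$ and concluded that, for $n\geq5$, supernova relic neutrinos cut off the cosmogenic flux. Towers of KK gauge bosons have been studied recently [7]. Each of these calculations fixes a spectrum and relies on perturbation theory, which fails at the highest energies, where multiple exchange and black hole formation take over [8].

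We derive an upper bound that needs neither restriction. The closest earlier work is that of Goldberg and Weiler [9], who used a forward dispersion relation to connect a large neutrino-nucleon cross-section to low energy scattering. In gravity the forward limit is singular, so we follow Caron-Huot, Mazáč, Rastelli and Simmons-Duffin [10] and average over momentum transfer. We give an explicit weight whose positivity can be proved for the neutrino helicity amplitudes. We then combine the resulting sum rule with partial wave unitarity and with a kinematic inequality valid for any target spectrum. To our knowledge the resulting bounds on the optical depth, Eqs. (20) and (21), are new.

Let the Standard Model live on a brane, and let the $k$th KK graviton have mass $m_k$ and coupling $-G^{(k)}_{\mu\nu}T^{\mu\nu}/\Lambda_k$. At low energy the geometry enters only through

$$D(t)=D_0+\sum_k\frac{1}{\Lambda_k^2\,(m_k^2-t)} .\tag{1}$$

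The constant $D_0$, of either sign, represents physics above the cut off. The masses and couplings are arbitrary, so the damping of heavy modes by brane fluctuations considered in [4] is included. By gravitational cross-sections we mean those obtained with the gauge and Yukawa couplings switched off. Neutrino masses are neglected in the amplitudes.

For left-handed neutrinos of species $i$ and $j$, write the amplitude for $\nu_i\nu_j\to\nu_i\nu_j$ as ${\cal M}=sF(s,t)$. Crossing gives $\bar{\cal M}=uF(u,t)$ for $\nu_i\bar\nu_j\to\nu_i\bar\nu_j$. The Feynman rules of [11] give at tree level

$$F(s,t)=\tfrac14\left[(s-3u)\,D(t)+\delta_{ij}\,(s-3t)\,D(u)\right].\tag{2}$$

The annihilation term of $\bar{\cal M}$ is then $\frac14s^2D(s)\,d^2_{11}(\theta)$, a pure $J=2$ wave, and the optical theorem gives

$$\sigma(\nu\bar\nu\to G_{KK})=\frac{\pi s}{4}\sum_k\frac{\delta(s-m_k^2)}{\Lambda_k^2}.\tag{3}$$

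In the normalisation of [4], the sum in (3) equals $8\pi s^{n/2-1}/M_s^{n+2}$ for flat dimensions. Equation (3) is then twice the spin averaged cross-section quoted there.

We fix a small scale $q=1$ MeV, put $t=-p^2$, and define the normalised average

$$\langle f\rangle=\frac{42}{q^2}\int_0^q dp\;p\left(1-\frac pq\right)^5f(p),\qquad \langle p^2\rangle=\frac{q^2}{12}.\tag{4}$$

The one parameter of our bounds is defined by

$$\langle D(-p^2)\rangle=\frac{4\pi}{\Lambda_T^4}.\tag{5}$$

If heavy modes dominate (1), this is the usual contact scale of Giudice, Rattazzi and Wells [11]. Dijet angular distributions then give $\Lambda_T>10.1$ TeV [12], and we use 10 TeV as our reference value. If light modes matter, the collider limit does not apply directly and (5) must be evaluated from the spectrum.

For a flat tower cut off at $M_s$, with $D_0=0$, one finds $\langle D\rangle\simeq16\pi/[(n-2)M_s^4]$ for $n>2$. For $n=2$ one finds $\langle D\rangle=8\pi M_s^{-4}\langle\ln(1+M_s^2/p^2)\rangle$, so the choice $M_s=30$ TeV of [4] gives $\Lambda_T\simeq10$ TeV.

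We make three assumptions about the exact amplitude.

(a) It is unitary, with states that escape into the bulk counted among the final states.

(b) For $-q^2<t<0$, $F$ is analytic in $s$ off the real axis, obeys crossing, and satisfies $F/s\to0$ as $|s|\to\infty$.

(c) For $|s|,|t|\lesssim q^2$ it is given by (2).

Assumptions (a) and (b) are the standard postulates of gravitational dispersion relations [10,13]. Assumption (c) uses the effective theory only at MeV energies, where the loop expansion parameter $q^4\langle D\rangle$ is about $10^{-27}$.

The massless graviton adds $8\pi G/p^2$ to $D$, and its average has the familiar infrared logarithm. Cut off at the Hubble scale, as in [14], it contributes less than $10^{-27}$ GeV$^{-4}$, against $10^{-15}$ GeV$^{-4}$ for (5). We drop it.

Now consider

$$c_{ij}(p)=\oint\frac{ds}{2\pi i}\,\frac{F(s,t)}{s(s+t)},\qquad t=-p^2,\quad 0<p<q,\tag{6}$$

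taken around the circle whose diameter joins $s=q^2$ to $u=q^2$. The circle encloses $s=0$ and $s=p^2$, and (2) is valid on it.

The first term of (2) contributes $D(t)$. In the second term, $D_0$ contributes $D_0/4$. A mode with $m_k<q$ contributes nothing to that term, because all its poles are enclosed and the integrand falls as $1/s^2$. A mode with $m_k>q$ contributes

$$\frac1{\Lambda_k^2}\left[\frac1{m_k^2}-\frac{3}{4(m_k^2-p^2)}\right]\le\frac{1}{4\Lambda_k^2(m_k^2+p^2)},$$

where we used $(1-4y)(1+y)\le1-y$ with $y=p^2/m_k^2$. Hence

$$c_{ij}(p)\le\left(1+\tfrac14\delta_{ij}\right)D(-p^2).\tag{7}$$

A dimension-six four-neutrino operator would add a constant to $F$ and would not change (6).

We next evaluate (6) from high energies. By (a),

$${\rm Im}\,{\cal M}=s\sum_J\sigma_J\,P_J(\cos\theta),\qquad {\rm Im}\,\bar{\cal M}=s\sum_J\bar\sigma_J\,d^J_{11}(\theta).\tag{8}$$

Here $\sigma_J\geq0$ and $\bar\sigma_J\ge0$ are the exact cross-sections for $\nu_i\nu_j$ and $\nu_i\bar\nu_j$ with angular momentum $J$, summed over all final states. By (b) the contour can be opened onto the two cuts. The right cut contributes ${\rm Im}\,{\cal M}/[\pi s^2(s+t)]$ to the integrand. After crossing, the left cut contributes ${\rm Im}\,\bar{\cal M}/[\pi s(s+t)^2]$. Averaging with (4), and writing $x=p^2/s=\sin^2(\theta/2)$, we obtain

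$$\langle c_{ij}\rangle=\frac1\pi\int_{q^2}^\infty\frac{ds}{s^2}\sum_J\left(K_J\sigma_J+\bar K_J\bar\sigma_J\right),\qquad K_J=\left\langle\frac{P_J}{1-x}\right\rangle,\quad \bar K_J=\left\langle\frac{d^J_{11}}{(1-x)^2}\right\rangle.\tag{9}$$

As a check, inserting (3) and $d^2_{11}=(1-x)(1-4x)$ reproduces the contribution of the heavy modes found above.

The functions $P_J$ and $d^J_{11}$ oscillate, so we must show that $K_J$ and $\bar K_J$ are never negative. Since $p\,dp$ is proportional to $d\cos\theta$, they are positive multiples of

$$\int d\cos\theta\;g\,(1-x)^2P_J\quad\text{and}\quad\int d\cos\theta\;g\,(1-x)\,d^J_{11},\qquad g(p)=\frac{(1-p/q)_+^5}{(1-p^2/s)^3}.\tag{10}$$

The subscript $+$ means that $g=0$ for $p>q$. We have $1-x=(1+\cos\theta)/2=d^1_{11}$. The Legendre recurrence shows that $(1-x)^2P_J$ is a sum of Legendre polynomials with non-negative coefficients. The Clebsch-Gordan series shows the same for

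$$d^1_{11}\,d^J_{11}=\sum_L\langle1,1;J,-1|L,0\rangle^2P_L .$$

It therefore suffices to show that all Legendre coefficients of $g$ are non-negative.

Put $y=1-p/q$ and $\beta=\sqrt s/q-1>0$. Then $g$ is a positive multiple of $h(y)\,(1+p/\sqrt s)^{-3}$, where

$$h(y)=\frac{y^5}{(y+\beta)^3},\qquad h'''(y)=\frac{60\beta^3y^2}{(y+\beta)^6}\ge0 .\tag{11}$$

Since $h$, $h'$ and $h''$ vanish at $y=0$, they are non-negative for $y>0$. Both factors of $g$ thus stay non-negative under up to three applications of $-d/dp$, and by the Leibniz rule $-g'''\ge0$. Taylor's formula at $p=q$ expresses $g$ as a positive mixture,

$$g(p)=\frac12\int_0^q dr\,[-g'''(r)]\,(r-p)_+^2 .\tag{12}$$

Regarded as a radial function in three dimensions, $(r-p)_+^2$ has the Fourier transform

$$\frac{8\pi}{\kappa^5}\left[\xi\,(2+\cos\xi)-3\sin\xi\right],\qquad\xi=\kappa r .\tag{13}$$

This is non-negative, because $\xi-3\sin\xi/(2+\cos\xi)$ vanishes at zero and has derivative $(1-\cos\xi)^2/(2+\cos\xi)^2$. Hence $g$ is a positive superposition of the functions $\sin\kappa p/\kappa p$. For $p=\sqrt s\,\sin(\theta/2)$ these have the expansion

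$$\frac{\sin\kappa p}{\kappa p}=\sum_L(2L+1)\,j_L^2\!\left(\tfrac12\kappa\sqrt s\right)P_L(\cos\theta),$$

whose coefficients are non-negative. This proves that $K_J,\bar K_J\ge0$ for every $J$ and every $s>q^2$.

We also need a lower bound on the kernels. Call a collision *central* if $s>q^2$ and $J(J+1)\le s/q^2$. This includes all impact parameters up to $2/q\simeq400$ fm, far beyond the radius of any black hole formed at the energies considered here.

For integer $\mu$ one has $\cos\mu\theta\ge1-2\mu^2x$. Applying this to the eigenvalues of $J_y$ gives, for $\lambda=0,1$,

$$d^J_{\lambda\lambda}=\langle J\lambda|\cos(\theta J_y)|J\lambda\rangle\ge1-[J(J+1)-\lambda^2]\,x .$$

In a central collision the right side is at least $1-p^2/q^2\geq0$. It follows from (4) that $K_J,\bar K_J\ge11/12$.

Let $\sigma_{ij}(s)$ be the sum of $\sigma_J+\bar\sigma_J$ over the central partial waves. Discarding the other terms of (9), which are non-negative, and using (5) and (7), we arrive at

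$$\int_{q^2}^\infty\frac{ds}{s^2}\,\sigma_{ij}(s)\le I_{ij}\equiv\frac{48\pi^2}{11}\,\frac{1+\delta_{ij}/4}{\Lambda_T^4}.\tag{14}$$

Numerically, $I_{ii}=53.8/\Lambda_T^4$ and $\sum_jI_{ij}=140/\Lambda_T^4$. The left side includes bulk gravitons, string resonances, black holes and elastic scattering.

The three processes of [4] all lie in the $J=2$ wave of $\nu_i\bar\nu_i$, which is central for $s\ge6q^2$. In this wave unitarity gives the further bound

$$\bar\sigma_2\le\frac Cs,\qquad C=80\pi .\tag{15}$$

A smaller constant applies if the wave is dominated by $s$-channel graviton exchange, dressed with any number of matter loops. The partial wave matrix then has the form $w_aw_bA(s)$. Well above the top threshold, $w^2=1$, $2/3$ and $4$ for a Weyl fermion, a complex scalar and a vector [15], so that $N=\sum_aw_a^2=283/3$. Unitarity requires ${\rm Im}A\ge N|A|^2$, and hence ${\rm Im}A\le1/N$. In this case

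$$C=\frac{80\pi}{N}=2.66 .\tag{16}$$

We call (16) the factorised value. Unlike (15), it neglects $t$-channel exchange and black hole formation in the $J=2$ wave.

Equations (14) and (15) together limit the total area under the annihilation cross-section. For any $s_*>0$, write $1/s=s_*/s^2+(1/s-s_*/s^2)$. The bracket is negative below $s_*$, so

$$\int_{6q^2}^\infty\frac{ds}{s}\,\bar\sigma_2\le s_*I_{ii}+C\int_{s_*}^\infty ds\left(\frac1{s^2}-\frac{s_*}{s^3}\right)=s_*I_{ii}+\frac{C}{2s_*}.$$

Choosing $s_*^2=C/2I_{ii}$ gives

$$\int_{6q^2}^\infty\frac{ds}{s}\,\bar\sigma_2\le\sqrt{2CI_{ii}}=\frac{165}{\Lambda_T^2}\qquad\left(\frac{17}{\Lambda_T^2}\ \text{if factorised}\right).\tag{17}$$

The factorised value is needed only above $\sqrt{s_*}\simeq0.4\Lambda_T$. The corresponding area of the Z line is $2\sqrt2\pi G_F$. For $\Lambda_T=10$ TeV, the entire KK tower, integrated over all energies, has at most 1.6% of the area of that one line.

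We now follow a neutrino of observed energy $E$ from a source at redshift $z$. At an intermediate redshift $z'$, put $\zeta=1+z'$. A target of mass $m$ and comoving momentum $P$ has energy $\varepsilon=\sqrt{m^2+P^2\zeta^2}$ and velocity $v=P\zeta/\varepsilon$. If it moves at an angle $\vartheta$ to the beam, then $s=2E\zeta\varepsilon(1-v\cos\vartheta)$. Differentiating at fixed $P$ and $\vartheta$,

$$\frac{d\ln s}{d\ln\zeta}=(1-v\cos\vartheta)+\frac{v^2\sin^2\vartheta}{1-v\cos\vartheta}\ \ge\ 1-v\cos\vartheta .\tag{18}$$

The last expression is exactly the flux factor in the collision rate.

Let $dn$ be the present momentum distribution of targets of species $j$, with total density $n_\nu$ for each helicity. Define $X(z)=n_\nu(1+z)^3/H(z)$, which increases with $z$. By (18), the optical depth obeys

$$\tau_j=\int dn\int d\ln\zeta\;\frac{\zeta^3}{H}\,(1-v\cos\vartheta)\,\sigma_{ij}(s)\ \le\ X(z)\int\frac{dn}{n_\nu}\int^{s_z}\frac{ds}{s}\,\sigma_{ij}(s),\tag{19}$$

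where $s_z$ is the value of $s$ at the source. This holds for any target mass and any momentum distribution.

Equation (19) counts relativistic relics and slow Majorana relics correctly, since the latter are unpolarised. A slow Dirac relic can also appear in a sterile state. That state acts as another species $j\neq i$ and at most doubles the gravitational bounds. For a relic at rest with $m=0.05$ eV, the condition $s\ge6q^2$ holds along the whole path once $E>6\times10^{13}$ eV.

With $n_\nu=56$ cm$^{-3}$, $H_0=67.4$ km s$^{-1}$ Mpc$^{-1}$ and $\Omega_m=0.315$,

$$X(z)\le\frac{n_\nu(1+z)^{3/2}}{H_0\sqrt{\Omega_m}}\simeq533\,(1+z)^{3/2}\ {\rm GeV}^2 .$$

By (14), the inner integral in (19) is at most $s_zI_{ij}$. For isotropic targets the mean of $s_z$ is $\bar s=2E(1+z)\bar\varepsilon$, where $\bar\varepsilon$ is the mean target energy at the source. Summing over species and using the largest $\bar s$, we get for all central gravitational collisions together

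$$\boxed{\ \tau\le X(z)\,\bar s\sum_jI_{ij}\le7.5\times10^{-6}\,(1+z)^{3/2}\left(\frac{\bar s}{1\ {\rm TeV}^2}\right)\left(\frac{10\ {\rm TeV}}{\Lambda_T}\right)^4 .\ }\tag{20}$$

For $J=2$ annihilation, inserting (17) into (19) gives at every energy

$$\boxed{\ \tau_2\le X(z)\sqrt{2CI_{ii}}\le8.8\times10^{-4}\,(1+z)^{3/2}\left(\frac{10\ {\rm TeV}}{\Lambda_T}\right)^2 .\ }\tag{21}$$

The factorised value of $C$ lowers the coefficient to $9.1\times10^{-5}$. For $\Lambda_T\geq10$ TeV, no KK spectrum can make annihilation reach $\tau_2=1$ for a source at $z<100$, or at $z<490$ in the factorised case.

The bound is not far from what a definite model gives. In the Randall-Sundrum model all $\Lambda_k$ equal $\Lambda_\pi$, and the masses are proportional to the zeros $x_k$ of $J_1$. With $D_0=0$ and $\sum_kx_k^{-2}=1/8$, we have $\langle D\rangle=1.84/(\Lambda_\pi^2m_1^2)$. If the first resonance is narrow and is crossed close to the source, (3) gives $\tau_i=\pi X/4\Lambda_\pi^2$. This is one tenth of the $j=i$ term of (20).

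We next compare with the Standard Model, taking Majorana relics at rest. The comparison in [4] kept $s$-channel Z exchange, which falls as $1/s$. At high energy the larger effect is $t$-channel W exchange into charged leptons [16], with

$$\sigma_W(s)=\frac{2G_F^2}{\pi}\int_0^sdQ^2\,\frac{(1-Q^2/s)^2}{(1+Q^2/M_W^2)^2}.\tag{22}$$

This increases towards $5.6\times10^{-7}$ GeV$^{-2}$, while $\sigma_W/s$ decreases.

For $s\gg m_\tau^2$, Eq. (22) is a lower bound on the tree-level annihilation cross-section of every pair $\nu_i\bar\nu_j$. For $i\ne j$ the Z does not contribute to the charged lepton channels. For $i=j$, let $R=(1-s/M_Z^2-i\Gamma_Z/M_Z)^{-1}$, so that ${\rm Re}\,R\le|R|^2$. In units of $2G_F^2s/3\pi$, the W-Z interference is at least $-(1-2\sin^2\theta_W)|R|^2\simeq-0.54|R|^2$. The pure Z terms for charged leptons and for $u$ and $d$ quarks add more than $1.3|R|^2$, and so outweigh it.

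Suppose $z\ge1$, and consider the part of the path where $\eta=\zeta/(1+z)$ lies between $1/2$ and $1$. There $X\geq\eta^3X(z)$ and $\sigma_W\ge\eta\,\sigma_W(\bar s)$. Integrating over $\ln\eta$ gives $\tau_j^{SM}\ge\frac{15}{64}X(z)\,\sigma_W(\bar s)$. For each target species we therefore have

$$\frac{\tau_j}{\tau_j^{SM}}\le\frac{64}{15}\,\frac{I_{ii}\,\bar s}{\sigma_W(\bar s)} .\tag{23}$$

The right side increases with $\bar s$. For $\Lambda_T=10$ TeV it is $5.1\times10^{-3}$ at $\sqrt{\bar s}=300$ GeV, and it stays below one up to $\sqrt{\bar s}=4.9$ TeV. For $m=0.05$ eV, the latter corresponds to an emitted energy of $2.4\times10^{17}$ GeV.

In the factorised case, annihilation through gravitons does not dominate at higher energies either. Take $\Lambda_T\ge10$ TeV and $s_1=5$ TeV$^2$. Equation (23) covers $\bar s\le2s_1$, so let $\bar s>2s_1$. For $s\geq s_1$,

$$\bar\sigma_2\le C/s_1=5.33\times10^{-7}\ {\rm GeV}^{-2}<5.51\times10^{-7}\ {\rm GeV}^{-2}=\sigma_W(s_1)\le\sigma_W(s).$$

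If the whole path lies above $s_1$, this proves the claim. Otherwise, let $X_1$ be the value of $X$ where $s=s_1$. By (14), the part of the path below $s_1$ adds at most $X_1I_{ii}s_1$ to $\tau_2$. Keeping only the Standard Model excess between $s_1$ and $2s_1$,

$$\tau_i^{SM}-\tau_2\ge X_1\left[\sigma_W(s_1)\ln2-\frac{C}{2s_1}-I_{ii}s_1\right]\geq X_1\,(3.82-2.67-0.27)\times10^{-7}\ {\rm GeV}^{-2}>0 .\tag{24}$$

Finally we turn to supernova relic neutrinos. For $n=5$ and $M_s=0.97$ TeV, Ref. [6] obtained a mean free path of 12 Mpc at $E=10^{19}$ eV. We use the same inputs: a density of $10^{-9}$ cm$^{-3}$, target energies below 60 MeV and sources out to $z=5$. Tracing all of today's targets back to $z=5$ can only overcount them, so (19) applies.

These inputs give $X\simeq1.4\times10^{-7}$ GeV$^2$, $\bar s\le4.4\times10^{10}$ GeV$^2$ and $\Lambda_T\simeq0.9$ TeV. Consequently

$$\tau\le X\,\bar s\,I_{ii}<10^{-6}.\tag{25}$$

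An optical depth of one would require $\Lambda_T$ below about 25 GeV. The extrapolated cross-sections of [6] violate (14), so they cannot arise in a theory satisfying (a)-(c).

The scope of these results is as follows. Assumptions (a) and (b) are postulates about quantum gravity, which we have not derived. Interference between gravitational and weak amplitudes is not included. Neither are non-central collisions, which in the eikonal description are small elastic deflections [8]. If a theory has additional dimension-eight neutrino operators, the bounds hold with $I_{ij}$ replaced by $\frac{12\pi}{11}\langle c_{ij}\rangle$. We do not claim that the numerical constants are optimal.

Within this scope, the conclusion does not depend on the number, shape or warping of the extra dimensions. For $\Lambda_T\ge10$ TeV, neutrinos emitted at $1\le z<100$ with energies up to the grand unification scale have a gravitational optical depth below one per cent on the relic background. Their attenuation there is governed by the weak interaction.

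## Acknowledgements

The idea of bounding an integrated extinction by a low frequency response goes back to Purcell's work on interstellar grains [17]. Equations (12) and (13) and the passage to Legendre coefficients are classical arguments of Williamson, Askey and Schoenberg [18]. The species counting behind (16) is due to Han and Willenbrock [15]. Equation (19) extends the absorption line formula of Weiler [2] to moving targets.

## References

[1] K. Greisen, Phys. Rev. Lett. 16, 748 (1966); G. T. Zatsepin and V. A. Kuzmin, JETP Lett. 4, 78 (1966).

[2] T. J. Weiler, Phys. Rev. Lett. 49, 234 (1982).

[3] N. Arkani-Hamed, S. Dimopoulos and G. Dvali, Phys. Lett. B 429, 263 (1998); L. Randall and R. Sundrum, Phys. Rev. Lett. 83, 3370 (1999).

[4] A. Goyal, A. Gupta and N. Mahajan, Phys. Rev. D 63, 043003 (2001), hep-ph/0005030.

[5] H. Davoudiasl, J. L. Hewett and T. G. Rizzo, hep-ph/0010066.

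[6] J. Lykken, O. Mena and S. Razzaque, arXiv:0705.2029.

[7] A. Bhattacharya, A. Kaushik and K. Nishiwaki, arXiv:2609.16139.

[8] R. Emparan, M. Masip and R. Rattazzi, Phys. Rev. D 65, 064023 (2002).

[9] H. Goldberg and T. J. Weiler, hep-ph/9810533.

[10] S. Caron-Huot, D. Mazáč, L. Rastelli and D. Simmons-Duffin, arXiv:2102.08951.

[11] G. F. Giudice, R. Rattazzi and J. D. Wells, Nucl. Phys. B 544, 3 (1999); T. Han, J. D. Lykken and R. J. Zhang, Phys. Rev. D 59, 105006 (1999).

[12] CMS Collaboration, arXiv:1803.08030. The analysis is extended to a larger data set in arXiv:2603.25458.

[13] K. Häring and A. Zhiboedov, arXiv:2202.08280.

[14] S. Caron-Huot, Y.-Z. Li, J. Parra-Martinez and D. Simmons-Duffin, arXiv:2201.06602.

[15] T. Han and S. Willenbrock, hep-ph/0404182.

[16] E. Roulet, Phys. Rev. D 47, 5247 (1993).

[17] E. M. Purcell, Astrophys. J. 158, 433 (1969).

[18] R. E. Williamson, Duke Math. J. 23, 189 (1956); R. Askey, *Radial characteristic functions*, MRC Technical Report 1262, University of Wisconsin (1973); I. J. Schoenberg, Duke Math. J. 9, 96 (1942).
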